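\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GS}{\mathfrak S}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Two-sided Schatten--von Neumann estimates]{Two-sided Schatten--von Neumann estimates for Hankel-type pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\GS_q$-quasi-norm of the operator $\chi_\La\op_\alpha(a)(I-\chi_\La)$, up to constants independent of the symbol $a=a(\xi)$ and of the semi-classical parameter $\alpha$. The result holds for all bounded symbols, all $q\in(0,\infty)$ and all dimensions. We describe exactly the bounded sets $\La$ for which it is true; they include the Lipschitz domains. As applications we find the optimal smoothness in $\xi$ for Sobolev's bounds of orders $\alpha^{d-1}$ and $\alpha^{d-1}\log\alpha$, and a two-sided estimate for the indicator of an arbitrary measurable set.
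\end{abstract}

\maketitle

\section{Introduction}

Trace asymptotics for Wiener--Hopf operators, and the entropy bounds for free fermions which rest on them, require one to know how strongly a pseudo-differential operator couples a set to its complement. This coupling is usually measured in the Schatten--von Neumann classes $\GS_q$, for which we refer to \cite{BS2}, \cite{Si}. For $\alpha>0$ and $t\in\{0,1\}$ let
\[
(\op_{\alpha,t}(a)u)(x)=\Bigl(\frac{\alpha}{2\pi}\Bigr)^d\iint e^{i\alpha(x-y)\cdot\xi}\,a\bigl((1-t)x+ty,\xi\bigr)u(y)\,dy\,d\xi .
\]
If $a=a(\xi)$ we write $\op_\alpha(a)$, and we put $P_{\Om,\alpha}=\op_\alpha(\chi_\Om)$. For Lipschitz domains $\La,\Om\subset\R^d$, $0<q\le1$ and $\alpha\ge2$, A.~V.~Sobolev proved the bounds
\begin{align}
\|\chi_\La\op_{\alpha,t}(a)(I-\chi_\La)\|_{\GS_q}^q&\le C\alpha^{d-1},\label{one}\\
\|\chi_\La\op_{\alpha,t}(a)P_{\Om,\alpha}(I-\chi_\La)\|_{\GS_q}^q&\le C\alpha^{d-1}\log\alpha,\label{two}
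\end{align}
see \cite[Theorems 4.2, 4.6 and Corollaries 4.4, 4.7]{So}. There the symbol is compactly supported and has $[d/q]+1$ derivatives in $x$ and $[(d+1)/q]+1$ derivatives in $\xi$.

The operator $\chi_\La P_{\Om,\alpha}(I-\chi_\La)$ has since been studied for rougher sets in \cite{MRS}, \cite{KL}, \cite{HIM}, \cite{AHIM}. The last of these papers gives upper bounds with explicit dependence on $q$, in terms of the Minkowski contents of both boundaries. Trace asymptotics for sets of finite perimeter are due to the authors of \cite{FDSS}, see the account in \cite{KL}. Upper bounds for commutators $[f,\op_1(a)]$ with $f,a$ in Sobolev spaces and $q>1$ are proved in \cite{Fr}. For general symbols a necessary and sufficient condition is classical when $d=1$ and $\La$ is a half-line. This is the theorem of Peller and Semmes \cite{Pe1}, \cite{Se}, \cite{Pe2}. Its multi-dimensional version in \cite{BP} concerns different operators, with kernels depending on $x+y$.

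Our aim is to obtain such a condition, uniformly in $\alpha$, for the operators
\[
H_\alpha(a)=\chi_\La\op_\alpha(a)(I-\chi_\La),\qquad a=a(\xi)\in L^\infty(\R^d),\quad d\ge1 .
\]
Let $0<q<\infty$, fix an integer $N>1/q$, and let $\Delta_ha=a(\cdot+h)-a$. The size of the symbol is measured by
\begin{equation}\label{B}
\CB_{q,\alpha}(a)=\iint\Bigl(\alpha^d\int_{B(\xi,1/\alpha)}|\Delta_h^Na(\eta)|^2d\eta\Bigr)^{q/2}\frac{d\xi\,dh}{(|h|+\alpha^{-1})^{d+1}} .
\end{equation}
This is a Besov functional of smoothness $1/q$, truncated at the scale $1/\alpha$. The roughness of the set is measured by
\begin{equation}\label{P}
\theta_\La(x,r)=\frac{|B(x,r)\cap\La|\,|B(x,r)\setminus\La|}{r^{2d}},\qquad
\CP_q(\La)=\sup_{0<r\le1}\frac1r\int\theta_\La(x,r)^{q/2}dx .
\end{equation}
Our main result, Theorem \ref{main}, says that for a bounded measurable set $\La$ of positive measure the estimate
\begin{equation}\label{equiv}
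\|H_\alpha(a)\|_{\GS_q}^q\asymp\alpha^{d-1}\CB_{q,\alpha}(a)
\end{equation}
holds uniformly in $a\in L^\infty$ and $\alpha>0$ \emph{if and only if} $\CP_q(\La)<\infty$. Bounded Lipschitz domains satisfy this condition for every $q$. If $q\le2$, then the lower bound in \eqref{equiv} needs no condition on $\La$ beyond boundedness and positive measure.

Section \ref{aux} collects auxiliary estimates. In Sections \ref{upper} and \ref{lower} we prove the upper and lower bounds for $\alpha=1$. The main difficulty is the lower bound for $q<1$, where duality and averaging of operators are unavailable. We average sets instead, using the fact that $\|H_1(a)\|_{\GS_q}^q$ is a submodular function of $\La$ when $q\le2$. This allows us to compare an arbitrary set with a half-space.

Section \ref{semi} contains Theorem \ref{main} and its applications. For $q\le2$ we find the order of $\|\chi_\La P_{\Om,\alpha}(I-\chi_\La)\|_{\GS_q}$ for every measurable $\Om$. We also show that, for bounded domains, the $[(d+1)/q]+1$ derivatives in $\xi$ can be replaced by smoothness $s>1/q$ in \eqref{one} and $s\ge1/q$ in \eqref{two}, and that both ranges are optimal. We do not track the dependence of the constants on $q$, so in that respect we do not improve on \cite{KL}, \cite{AHIM}.

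Throughout, $C$ and $c$ are positive constants independent of $a$ and $\alpha$, except in Corollary \ref{xdep}, where $a$ is fixed. We write $X\asymp Y$ if $cY\le X\le CY$, infinite values being allowed. The $L^q$-quasi-norm is $\|\cdot\|_q$. The cubes of the standard grid of side $r$ form the family $\mathcal R_r$, and $3R$ is the concentric triple of $R$. For $\alpha=1$ we write $\op(a)$, $H(a)$ and $\CB(a)$. The operator $\op(a)$ is the convolution with $\check a(z)=(2\pi)^{-d}\int e^{iz\cdot\xi}a(\xi)d\xi$, and the support of $\check a$ is called the \emph{spectrum} of $a$.

\section{Auxiliary estimates: ideals $\GS_q$ and approximation of symbols}\label{aux}

\subsection{Ideals $\GS_q$}
We set $\|T\|_{\GS_q}=\infty$ if $T\notin\GS_q$. With $p=\min(q,1)$ one has
\begin{equation}\label{tri}
\|T_1+T_2\|_{\GS_q}^p\le\|T_1\|_{\GS_q}^p+\|T_2\|_{\GS_q}^p .
\end{equation}
The quasi-norm is lower semi-continuous under strong convergence, and its $q$-th power is additive on orthogonal sums. If $q\ge1$, and each of the families $\{E_k\}$, $\{F_k\}$ consists of disjoint sets, then
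\begin{equation}\label{pinch}
\sum_k\|\chi_{E_k}T\chi_{F_k}\|_{\GS_q}^q\le\|T\|_{\GS_q}^q .
\end{equation}
See \cite{BS2}, \cite{Si} for these facts and for interpolation.

For a Schwartz function $m(z)=\int\tilde m(\eta)e^{i\eta\cdot z}d\eta$ let
\[
\CM_mT=\int\tilde m(\eta)e^{i\eta\cdot x}Te^{-i\eta\cdot x}d\eta .
\]
This map multiplies the kernel of $T$ by $m(x-y)$. It commutes with multiplication by bounded functions on either side, and $\CM_m\op(a)=\op(b)$ with $\check b=m\check a$.

\begin{lem}\label{schur}
\textup{(1)} If $E$ is bounded, then $\|\chi_E\CM_mT\|_{\GS_q}\le C\|\chi_ET\|_{\GS_q}$ for every $q>0$.

\textup{(2)} Let $m\in C_0^\infty(\R^d\setminus\{0\})$, and let $\CM_k$, $k\in\Z$, correspond to $m(2^{-k}z)$. Then
\begin{align*}
\Bigl\|\sum_k\CM_kT_k\Bigr\|_{\GS_q}^q&\le C\sum_k\|T_k\|_{\GS_q}^q,&&1\le q\le2,\\
\sum_k\|\CM_kT\|_{\GS_q}^q&\le C\|T\|_{\GS_q}^q,&&2\le q<\infty .
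\end{align*}
\end{lem}

\begin{proof}
(1) Multiply $m(x-y)$ by a smooth cut-off in $x$ equal to $1$ on $E$, and expand in a Fourier series in $x$ on a large cube. This gives $m(x-y)=\sum_{n\in\Z^d}e^{i\kappa n\cdot x}c_n(y)$ for $x\in E$, where $\|c_n\|_\infty$ decays faster than any power of $|n|$. Now apply \eqref{tri}.

(2) The maps $\CM_k$ are uniformly bounded in the trace norm and in the operator norm. For $q=2$ both estimates hold because the supports of the functions $m(2^{-k}z)$ have bounded overlap. It remains to interpolate.
\end{proof}

The next lemma contains two inequalities of Berezin--Lieb type, cf. \cite{Be}. We write $e_\xi(x)=e^{i\xi\cdot x}$.

\begin{lem}\label{BL}
Let $E,F\subset\R^n$ have finite measure.

\textup{(1)} If $0<q\le2$ and $K(\xi)$ is a bounded measurable family of operators on a separable Hilbert space, then
\[
\|\chi_E\op(K)\|_{\GS_q}^q\ge(2\pi)^{-n}|E|\int\|K(\xi)\|_{\GS_q}^qd\xi .
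\]

\textup{(2)} If $q\ge1$, then
\[
\int|(Te_\xi\chi_F,e_\xi\chi_E)|^qd\xi\le(2\pi)^n(|E||F|)^{(q-1)/2}\|T\|_{\GS_q}^q .
\]
\end{lem}

\begin{proof}
(1) Suppose that the left-hand side is finite, and put $A=\op(KK^*)$. Let $u_k$ be an orthonormal eigenbasis of $\chi_EA\chi_E$ in the range of $\chi_E$. By Jensen's inequality, $(Au_k,u_k)^{q/2}\ge(A^{q/2}u_k,u_k)$. Summing over $k$, we get $\|\chi_E\op(K)\|^q_{\GS_q}$ on the left and $\|\chi_EA^{q/4}\|_{\GS_2}^2$ on the right. The latter is the claimed lower bound.

(2) For $q=1$ it suffices to consider operators of rank one and to use Plancherel's theorem. Also $|(Te_\xi\chi_F,e_\xi\chi_E)|\le(|E||F|)^{1/2}\|T\|$. Now interpolate.
\end{proof}

\subsection{Estimates for the operators $\chi_E\op(b)$}
We use the lattice quasi-norm of \cite{BS1}, \cite{So} in the translation invariant form
\[
\tn b=\Bigl(\int\|b\|_{L^2(B(\xi,1))}^qd\xi\Bigr)^{1/q},\qquad\text{so that}\quad
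\CB(a)=\int\frac{\tn{\Delta_h^Na}^q\,dh}{(1+|h|)^{d+1}} .
\]
Any other radius gives an equivalent quasi-norm. If $q\le2$, then $\|b\|_q\le C\tn b$ by H\"older's inequality. In the same range the Birman--Solomyak bound $\|f\op(b)\|_{\GS_q}\le C\tn f\,\tn b$ holds, see \cite[Theorem 11.1]{BS1} or \cite[Proposition 2.1]{So}. Thus, with a constant depending on an upper bound for $\diam E$,
\begin{equation}\label{BS}
\|\chi_E\op(b)\|_{\GS_q}\le C|E|^{1/2}\tn b,\qquad 0<q\le2 .
\end{equation}

\begin{lem}\label{box}
Let $E$ be bounded, $|E|>0$ and $0<q<\infty$. Then $\|\chi_E\op(b)\|_{\GS_q}\asymp\tn b$ for $b\in L^\infty$.
\end{lem}

\begin{proof}
If $u$ is supported in $E$, then $\int\sup_{B(\xi,1)}|\hat u|^2d\xi\le C\|u\|_2^2$ by Sobolev embedding. Hence $\|\chi_E\op(b)\|\le C\sup_\xi\|b\|_{L^2(B(\xi,1))}$. The upper bound follows from this, \eqref{BS} and interpolation.

For the lower bound let $T=\chi_E\op(|b|^2)\chi_E$, so that $\|T\|_{\GS_{q/2}}^{q/2}=\|\chi_E\op(b)\|_{\GS_q}^q$. Suppose that $q\le2$, and take $m(z)=e^{-|z|^2}$. Then $\CM_mT=\chi_E\op(w)\chi_E$, where $w(\xi)\ge c\|b\|_{L^2(B(\xi,1))}^2$. Lemma \ref{BL}(1) with $K=w^{1/2}$ and Lemma \ref{schur}(1) give
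\[
\tn b^q\le C\|\CM_mT\|_{\GS_{q/2}}^{q/2}\le C\|T\|_{\GS_{q/2}}^{q/2}.
\]
Suppose that $q>2$. As $\hat\chi_E$ is continuous and $\hat\chi_E(0)\ne0$, we have $(Te_\xi\chi_E,e_\xi\chi_E)\ge c\|b\|^2_{L^2(B(\xi,\delta))}$ with some $\delta>0$. Apply Lemma \ref{BL}(2) with the exponent $q/2$.
\end{proof}

\subsection{Symbols with compact spectrum}
Let $b$ be bounded, with spectrum in $B(0,r)$. The Plancherel--P\'olya--Nikol'skii inequalities \cite[Chapter 1]{Tr} give, for all $q>0$,
\begin{equation}\label{PP}
\tn b\asymp\|b\|_q,\quad \|b\|_\infty\le Cr^{d/q}\|b\|_q,\quad \|\Delta_h^Nb\|_q\le C\min\{1,(r|h|)^N\}\|b\|_q .
\end{equation}
The constants in the first relation depend on an upper bound for $r$, and the others do not depend on $r$.

Fix an even function $\omega\in C_0^\infty(B(0,2))$ with $0\le\omega\le1$ and $\omega=1$ on $B(0,1)$. Put $W(z)=\omega(z)-\omega(2z)$. For bounded $g$ define $g_{[k]}$ by $\check g_{[k]}=W(2^{-k}z)\check g$, and let
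\[
\CE_q(g)=\sum_{k\in\Z}2^k\|g_{[k]}\|_q^q .
\]
Suppose that $g$ has compact spectrum. The remainders $g-\sum_{k>-J}g_{[k]}$ are uniformly bounded and their gradients are $O(2^{-J})$. Since $\Delta_h$ and $H$ annihilate constants,
\begin{equation}\label{LP}
\Delta_hg=\sum_k\Delta_hg_{[k]}\ \ \text{pointwise},\qquad H(g)=\sum_kH(g_{[k]})\ \ \text{strongly}.
\end{equation}
The next two lemmas adapt the classical inverse and direct theorems of approximation theory to our setting.

\begin{lem}\label{inverse}
Let $g\in L^\infty(\R^d)$ have compact spectrum, and let $N>1/q$. Then
\[
\int\frac{\|\Delta_h^Ng\|_q^q}{|h|^{d+1}}dh\le C\sum_{l\in\Z}2^{-l}\sup_{|h|\le2^l}\|\Delta_h^Ng\|_q^q\le C\CE_q(g).
\]
\end{lem}

\begin{proof}
Denote the $l$-th term of the sum by $\sigma_l$. Put $\beta_k=2^k\|g_{[k]}\|_q^q$ and $w_n=2^{-n}\min(1,2^{nNq})$. By \eqref{LP} and \eqref{PP}, $\sigma_l^{p/q}\le C\sum_k(w_{k+l}\beta_k)^{p/q}$. Since $w_n$ decays exponentially as $n\to\pm\infty$, Young's inequality in $\ell^{q/p}$ completes the proof.
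\end{proof}

For $q<1$ we need Whitney's inequality, see \cite{SO} and, for this averaged form, \cite[Section 2]{DS}. If $Q$ is a cube of side $\ell$, then
\begin{equation}\label{whitney}
e(Q):=\min_{\deg P<N}\int_Q|a-P|^q\le C\ell^{-d}\int_{|h|<\sqrt d\,\ell}\int_Q|\Delta_h^Na|^qd\xi\,dh ,
\end{equation}
where the minimum is over polynomials.

\begin{lem}\label{direct}
Let $a\in L^\infty$ and $\CB(a)<\infty$. There are bounded functions $g_j$, $j\ge0$, with spectra in $B(0,2^{-j})$, such that
\begin{equation}\label{jackson}
\tn{a-g_0}^q+\sum_{j\ge1}2^{-j}\|g_0-g_j\|_q^q\le C\CB(a).
\end{equation}
If $q\ge1$, then also $\CE_q(g_0)\le C\CB(a)$.
\end{lem}

\begin{proof}
Fix $\phi$ with $\check\phi\in C_0^\infty(B(0,1))$ and $\int\phi=1$. Put $\phi_j=2^{-jd}\phi(2^{-j}\cdot)$.

Let $q\ge1$. Define $g_j$ by
\begin{equation}\label{stechkin}
a-g_j=(-1)^N\int\phi_j(h)\Delta_h^Na\,dh .
\end{equation}
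Then $g_j$ is a linear combination of the functions $\int\phi_j(h)a(\cdot+lh)dh$, $1\le l\le N$, so its spectrum lies in $B(0,2^{-j})$. By Minkowski's and H\"older's inequalities,
\[
\tn{a-g_j}^q\le C\int|\phi_j(h)|\,\tn{\Delta_h^Na}^qdh .
\]
As $\sum_{j\ge0}2^{-j}|\phi_j(h)|\le C(1+|h|)^{-d-1}$, we get $\sum_j2^{-j}\tn{a-g_j}^q\le C\CB(a)$. Together with \eqref{PP} this gives \eqref{jackson}. Moreover, $(g_0)_{[k]}=0$ for $k\ge1$, and $(g_0)_{[k]}=(g_0-g_{1-k})_{[k]}$ for $k\le0$. The maps $g\mapsto g_{[k]}$ are uniformly bounded on $L^q$, so the bound for $\CE_q(g_0)$ follows.

Let $q<1$. Define $g_0$ by \eqref{stechkin}, and put $u(\xi,h)=\|\Delta_h^Na\|_{L^2(B(\xi,1))}$. Let $\mathcal C_n$ be the unit cube centred at $n\in\Z^d$. Then
\begin{equation}\label{top}
\tn{a-g_0}^q\le\sum_n\sup_{\mathcal C_n}|\phi|^q\int\sup_{h\in\mathcal C_n}u(\xi,h)^qd\xi .
\end{equation}
Expanding $\sum_{k=0}^N(-1)^k\binom Nk\Delta^N_{h+kh'}a$ and changing the order of summation, one obtains the standard identity
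\[
\Delta_h^Na=\sum_{k=1}^N(-1)^k\binom Nk\bigl[(\Delta_{kh'}^Na)(\cdot+kh)-\Delta^N_{h+kh'}a\bigr].
\]
Take the $q$-th power of the $L^2(B(\xi,1))$-norm and average over $|h'|<1$. For $h\in\mathcal C_n$ this yields
\[
u(\xi,h)^q\le C\sum_{k=1}^N\int_{|h'|<N}\|\Delta^N_{h'}a\|^q_{L^2(B(\xi+kn,C))}dh'+C\int_{|h'-n|<C}u(\xi,h')^qdh' .
\]
So the integral in \eqref{top} is at most $C(1+|n|)^{d+1}\CB(a)$, and $\tn{a-g_0}^q\le C\CB(a)$.

For $j\ge1$ let $Q_n$ be the cube of side $2^j$ centred at $2^jn$, and let $P_n$ attain the minimum $e(Q_n)$. Put
\[
g_j(\xi)=\sum_n\phi(2^{-j}\xi-n)P_n(\xi).
\]
All quasi-norms on the polynomials of degree less than $N$ are equivalent. Therefore $|P_n(\xi)|\le C\|a\|_\infty(1+|2^{-j}\xi-n|)^N$, so $g_j$ is bounded, and its spectrum lies in $B(0,2^{-j})$. If $P'$ is a minimizer on the concentric cube $2^iQ_n$, then $\int_{Q_n}|P'-P_n|^q\le2e(2^iQ_n)$. Hence
\[
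\int_{2^iQ_n}|a-P_n|^q\le C2^{i(d+Nq)}e(2^iQ_n).
\]
By \eqref{whitney},
\[
\sum_ne(2^iQ_n)\le C2^{id}v_{i+j},\qquad v_l=2^{-ld}\int_{|h|<\sqrt d\,2^l}\|\Delta_h^Na\|_q^qdh .
\]
Poisson's formula gives $\sum_n\phi(\cdot-n)=1$. Using the rapid decay of $\phi$ we conclude that
\[
\|a-g_j\|_q^q\le\sum_n\int|\phi(2^{-j}\xi-n)|^q|a-P_n|^qd\xi\le C\sum_{i\ge0}4^{-i}v_{i+j}.
\]
Thus $\sum_j2^{-j}\|a-g_j\|_q^q\le C\sum_{l\ge0}2^{-l}v_l\le C\CB(a)$. As $\|a-g_0\|_q\le C\tn{a-g_0}$, we arrive at \eqref{jackson}.
\end{proof}

\section{Upper bounds: the case $\alpha=1$}\label{upper}

\subsection{Conditions on the set}
From now on $\La$ is bounded and measurable. The function $\theta_\La(\cdot,r)$ is bounded, and it vanishes where $\dist(x,\partial\La)\ge r$. So $\CP_q(\La)<\infty$ for all $q$ if $\partial\La$ has finite upper Minkowski content, and in particular if $\La$ is Lipschitz. Denote
\begin{gather*}
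\gamma(z)=|\La\setminus(\La+z)|=\tfrac12\|\Delta_z\chi_\La\|_1,\\
\vartheta(R)=r^{-2d}|3R\cap\La|\,|3R\setminus\La|,\quad R\in\mathcal R_r .
\end{gather*}

\begin{lem}\label{geom}
Suppose that $\CP_q(\La)<\infty$. Then
\[
\sum_{R\in\mathcal R_r}\vartheta(R)^{q/2}\le Cr^{1-d}\ \ \text{for }0<r\le4,\qquad \gamma(z)\le C|z|\ \ \text{for all }z .
\]
\end{lem}

\begin{proof}
For $x\in R$ we have $\vartheta(R)\le C\theta_\La(x,3\sqrt d\,r)$. This gives the first bound if $3\sqrt d\,r\le1$. For the remaining $r$ the sum has a bounded number of non-zero terms, each of them bounded.

Let $f_r(x)=|B(x,r)\cap\La|/|B(x,r)|$, so that $|\nabla f_r|\le C/r$ and $\theta_\La=cf_r(1-f_r)$. Take a smooth function $\sigma$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. Then
\[
\|\nabla\sigma(f_r)\|_1\le Cr^{-1}|\{1/3\le f_r\le2/3\}|\le C\CP_q(\La).
\]
Since $\sigma(f_r)\to\chi_\La$ in $L^1$ as $r\to0$, the second bound follows.
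\end{proof}

The bound $\gamma(z)\le C|z|$ means that $\La$ has finite perimeter. Conversely, it implies $\int\theta_\La(x,r)dx\le Cr$. Thus for $q\ge2$ the condition $\CP_q(\La)<\infty$ is equivalent to finiteness of the perimeter.

\subsection{Estimates for the operators $H(a)$}
A symbol with compact spectrum couples only nearby points. This observation is also used in \cite{AHIM}, for smoothed indicators.

\begin{lem}\label{single}
Let $0<q\le2$ and $\CP_q(\La)<\infty$. If $b$ is bounded and has spectrum in $B(0,r)$, $r\le4$, then $\|H(b)\|_{\GS_q}^q\le Cr\|b\|_q^q$.
\end{lem}

\begin{proof}
We have $H(b)=\sum_{R\in\mathcal R_r}\chi_{R\cap\La}\op(b)\chi_{3R\setminus\La}$, and the terms can be grouped into $3^d$ orthogonal sums. For $E\subset3R$, rescaling \eqref{BS} and using \eqref{PP} gives
\[
\|\chi_E\op(b)\|_{\GS_q}^q\le C(r^{-d}|E|)^{q/2}r^d\|b\|_q^q ,
\]
and the same holds for $\op(b)\chi_E$. One of the sets $R\cap\La$, $3R\setminus\La$ has measure at most $Cr^d\vartheta(R)$. Now apply Lemma \ref{geom}.
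\end{proof}

\begin{thm}\label{up}
Let $0<q<\infty$ and $\CP_q(\La)<\infty$. Then $\|H(a)\|_{\GS_q}^q\le C\CB(a)$ for all $a\in L^\infty$. The constant depends only on $d,q,N$ and on upper bounds for $\diam\La$ and $\CP_q(\La)$.
\end{thm}

\begin{proof}
Assume that $\CB(a)<\infty$, take $g_j$ from Lemma \ref{direct}, and write $g=g_0$. By the upper bound of Lemma \ref{box}, $\|H(a-g)\|_{\GS_q}^q\le C\CB(a)$. It remains to estimate $H(g)$.

\emph{The case $q\le1$.} Put $b_j=g_j-g_{j+1}$ and $\beta_j=2^{-j}\|b_j\|_q^q$. Then $\sum_j\beta_j\le C\CB(a)$ by \eqref{jackson}, and $\|b_j\|_\infty\le C\beta_j^{1/q}$ by \eqref{PP}. So $g_j$ converges uniformly. The limit is bounded and has spectrum in $\{0\}$, hence it is constant. Therefore $H(g)=\sum_jH(b_j)$, and Lemma \ref{single} with \eqref{tri} gives $\|H(g)\|_{\GS_q}^q\le C\sum_j\beta_j$.

\emph{The case $1<q\le2$.} Let $\CM_k$ correspond to $W(2^{-k}z)$. Then $H(g_{[k]})$ vanishes for $k\ge1$, and
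\[
H(g_{[k]})=\CM_kH(g_{[k-1]}+g_{[k]}+g_{[k+1]}),\qquad k\le0 .
\]
By \eqref{LP} and Lemmas \ref{schur}(2), \ref{single}, \ref{direct}, we get $\|H(g)\|_{\GS_q}^q\le C\CE_q(g)\le C\CB(a)$.

\emph{The case $q>2$.} We use a splitting in the manner of Cwikel \cite{Cw}. In the Fourier representation $\chi_\La$ is a projection $\Pi$ with a kernel $k(\xi-\eta)$, where $k\in L^2$ and $|k|$ is even. Also $H(g)$ becomes $[\Pi,g](I-\Pi)$. We claim that
\begin{equation}\label{cwikel}
\|[\Pi,g]\|_{\GS_q}^q\le C\int|k(h)|^2\|\Delta_hg\|_q^qdh .
\end{equation}
We may assume that $g$ is real. Choose $v(\tau)=\int\tilde v(s)e^{is\tau}ds$ in $C_0^\infty(\R)$ such that $v(\tau)=\tau$ for $|\tau|\le1$ and $|\tau-v(\tau)|\le|\tau|$ everywhere. For $\lambda>0$ the operator
\[
T_\lambda=\lambda\int\tilde v(s)e^{-isg/\lambda}\,\Pi\,e^{isg/\lambda}ds
\]
has norm at most $C_0\lambda$. Its kernel is $k(\xi-\eta)\lambda v\bigl((g(\eta)-g(\xi))/\lambda\bigr)$. Hence the number of singular values of $[\Pi,g]$ above $2C_0\lambda$ is at most
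\[
\frac{\|[\Pi,g]-T_\lambda\|_{\GS_2}^2}{(C_0\lambda)^2}\le\frac1{(C_0\lambda)^2}\iint_{|\Delta_hg(\xi)|>\lambda}|k(h)|^2|\Delta_hg(\xi)|^2d\xi\,dh .
\]
Integration against $\lambda^{q-1}d\lambda$ gives \eqref{cwikel}.

By Plancherel's theorem and Lemma \ref{geom}, $\int|k(h)|^2|e^{ih\cdot z}-1|^2dh=c\gamma(z)\le C|z|$. Averaging over $|z|<1/\rho$ we obtain $\int_{|h|>\rho}|k|^2\le C/\rho$. So Lemma \ref{inverse}, applied with first order differences, bounds the right-hand side of \eqref{cwikel} by $C\CE_q(g)\le C\CB(a)$.
\end{proof}

\section{Lower bounds: the case $\alpha=1$}\label{lower}

\subsection{Comparison with a half-space}
In this subsection $0<q\le2$. For a bounded operator $A$ on $L^2(\R^d)$ and a measurable set $S$ let
\[
\CN(S)=\|\chi_SA(I-\chi_S)\|_{\GS_q}^q .
\]
The next lemma combines three known ideas. Submodularity of the determinant $F$ below is known from the theory of Gaussian relay networks \cite{PE}. The passage from logarithms to powers is familiar for principal submatrices, cf. \cite{FG}. The second inequality expresses the convexity of the Lov\'asz extension \cite{Lo}.

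\begin{lem}\label{submod}
One has $\CN(S\cup S')+\CN(S\cap S')\le\CN(S)+\CN(S')$. Moreover, if $U_k$ is the set of points lying in at least $k$ of the sets $S_1,\dots,S_n$, then
\begin{equation}\label{coarea}
\sum_{k=1}^n\CN(U_k)\le\sum_{i=1}^n\CN(S_i).
\end{equation}
\end{lem}

\begin{proof}
Choose an orthonormal basis in which $\chi_S$ and $\chi_{S'}$ are diagonal. The $\GS_q$-quasi-norm of an operator is the limit of the quasi-norms of its finite sections. So for the first inequality we may assume that $A$ is a finite matrix and $S,S'$ are sets of indices. The matrix
\[
\Sigma=\begin{pmatrix}I&A^*\\A&I+AA^*\end{pmatrix}
\]
is positive definite. Let $\Sigma_S$ be its principal submatrix formed by the indices from $S$ in both blocks. Taking the Schur complement, we find
\[
F(S):=\log\det\bigl(I+\chi_SA(I-\chi_S)A^*\chi_S\bigr)=\log\det\Sigma_S .
\]
The Hadamard--Fischer--Koteljanskii inequality for principal minors \cite[Section 7.8]{HJ} says that $F(S\cup S')+F(S\cap S')\le F(S)+F(S')$. Apply this to $uA$, $u>0$, and use the formula
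\[
s^q=c_q\int_0^\infty\log(1+u^2s^2)\,u^{-q-1}du,\qquad s\ge0,\quad 0<q<2 ,
\]
in which $c_q>0$. This proves the first inequality for $q<2$. For $q=2$ it follows by continuity.

We prove \eqref{coarea} by induction, assuming that its right-hand side is finite. Put $U_0=\R^d$ and $U_{n+1}=\varnothing$. Adding a set $S$ replaces $U_k$ by $U_k'=U_k\cup(U_{k-1}\cap S)$, $1\le k\le n+1$. By the first inequality,
\[
\CN(U_k')+\CN(U_k\cap S)\le\CN(U_k)+\CN(U_{k-1}\cap S),
\]
and all the terms are finite. Summation gives $\sum_k\CN(U_k')\le\sum_k\CN(U_k)+\CN(S)$.
\end{proof}

\begin{lem}\label{half}
Let $0<q\le2$, $a\in L^\infty$ and $L\ge\diam\La$. Then, in any Cartesian coordinates,
\[
|\La|\,\|\chi_{(0,L)^d}\op(a)\chi_{\{x_d<0\}}\|_{\GS_q}^q\le(2L)^d\|H(a)\|_{\GS_q}^q .
\]
\end{lem}

\begin{proof}
Take $A=\op(a)$, so that $\CN$ is translation invariant. We may assume that $\La\subset[0,L]^d$. Let
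\[
f_n=\varepsilon^d\sum_{m\in\{0,\dots,n-1\}^d}\chi_{\La+\varepsilon m},\qquad\varepsilon=2L/n .
\]
By \eqref{coarea},
\begin{equation}\label{levels}
\int_0^\infty\CN(\{f_n>s\})ds\le(2L)^d\CN(\La).
\end{equation}
The functions $f_n$ converge in $L^1$, and along a subsequence almost everywhere, to $f(x)=|\La\cap(x-[0,2L]^d)|$. For all but countably many $s>0$ the set $\{f=s\}$ is null. For such $s$ the projections $\chi_{\{f_n>s\}}$ converge strongly to $\chi_{\{f>s\}}$ along this subsequence, whence
\[
\liminf\CN(\{f_n>s\})\ge\CN(\{f>s\}).
\]

Let $V(\tau)=|\La\cap\{y_d\le\tau\}|$. This function is continuous and non-decreasing, with $V(0)=0$ and $V(L)=|\La|$. We have $f(x)\le V(x_d)$ everywhere, with equality if $x\in[L,2L]^{d-1}\times(-\infty,2L]$. For $0<s<|\La|$ write $\{V>s\}=(u,\infty)$, where $0<u<L$. Then
\[
[L,2L]^{d-1}\times(u,u+L)\subset\{f>s\}\subset\{x_d>u\}.
\]
By translation invariance it follows that
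\[
\CN(\{f>s\})\ge\|\chi_{(0,L)^d}\op(a)\chi_{\{x_d<0\}}\|_{\GS_q}^q,\qquad0<s<|\La| .
\]
Now \eqref{levels} and Fatou's lemma complete the proof.
\end{proof}

\subsection{Estimates for the operators $H(a)$}
For $f\in L^\infty(\R)$ let $\Gamma(f)=\chi_{(0,\infty)}\op(f)\chi_{(-\infty,0)}$. We use the following part of the Peller--Semmes theorem, see \cite{Pe1}, \cite{Se}, \cite[Chapter 6]{Pe2}.

\begin{prop}\label{peller}
Let $0<q<\infty$ and $f\in L^\infty(\R)$. Then
\[
\CE_q(f)\le C_q\bigl(\|\Gamma(f)\|_{\GS_q}^q+\|\Gamma(f(-\,\cdot))\|_{\GS_q}^q\bigr).
\]
\end{prop}

\begin{thm}\label{low}
Let $|\La|>0$ and $0<q<\infty$. If $q>2$, assume in addition that $\CP_q(\La)<\infty$. Then $\CB(a)\le C\|H(a)\|_{\GS_q}^q$ for all $a\in L^\infty$.
\end{thm}

\begin{proof}
Put $D=1+\diam\La$, $L=2D$ and $m(z)=\omega(z/D)$. Define $g$ by $\check g=m\check a$. Then $g$ is smooth and bounded, and its spectrum lies in $B(0,L)$. The spectrum of $a-g$ does not meet $B(0,D)$, so
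\[
H(g)=\CM_mH(a),\qquad\chi_\La\op(a-g)=H(a-g)=H(a)-H(g).
\]
By Lemmas \ref{schur}(1) and \ref{box},
\[
\|H(g)\|_{\GS_q}+\tn{a-g}\le C\|H(a)\|_{\GS_q}.
\]
Also $\tn{\Delta_h^Na}\le C\tn{a-g}+C\|\Delta_h^Ng\|_q$ by \eqref{PP}. Hence it suffices to show that
\begin{equation}\label{goal}
\int\frac{\|\Delta_h^Ng\|_q^q}{|h|^{d+1}}dh\le C\|H(g)\|_{\GS_q}^q .
\end{equation}

\emph{The case $q\le2$.} Fix a unit vector $\nu$, and choose coordinates $\xi=(\hat\xi,\xi_d)$ in which $\nu$ is the last basis vector. Since the spectrum of $g$ lies in $B(0,L)$,
\[
\chi_{(0,L)^d}\op(g)\chi_{\{x_d<0\}}=\chi_{(0,L)^{d-1}}\op(K),\qquad K(\hat\xi)=\Gamma(g(\hat\xi,\cdot)).
\]
Here $\op(K)$ acts in the first $d-1$ variables, which are absent if $d=1$. Lemmas \ref{BL}(1) and \ref{half} give
\[
\int\|\Gamma(g(\hat\xi,\cdot))\|_{\GS_q}^qd\hat\xi\le2^d(2\pi)^{d-1}\frac L{|\La|}\|H(g)\|_{\GS_q}^q .
\]
Replacing $\nu$ by $-\nu$ we get the same bound for $\Gamma(g(\hat\xi,-\,\cdot))$. Each function $g(\hat\xi,\cdot)$ is bounded and has compact spectrum. So Proposition \ref{peller} and the one-dimensional Lemma \ref{inverse}, integrated in $\hat\xi$, yield
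\[
\int_0^\infty\|\Delta^N_{\tau\nu}g\|_q^q\,\frac{d\tau}{\tau^2}\le C\|H(g)\|_{\GS_q}^q
\]
uniformly in $\nu$. Integration over the sphere gives \eqref{goal}.

\emph{The case $q>2$.} We first prove that there is an $\varepsilon\in(0,1/4)$ with the following property. If $0<r\le2L$, $r/2\le|z_0|\le2r$, and $b$ is a bounded function with spectrum in $B(z_0,\varepsilon r)$, then
\begin{equation}\label{scale}
r\|b\|_q^q\le C\|H(b)\|_{\GS_q}^q .
\end{equation}
Put $\rho=\varepsilon r$ and $\delta=4^{-d-2}$. For $R\in\mathcal R_\rho$ let $R'=3R-z_0$. Call $R$ \emph{good} if $|R\setminus\La|\le\delta\rho^d$ and $|R'\cap\La|\le\delta\rho^d$.

For $u,v\in L^2$ and the unitary Fourier transform we have
\[
(\op(b)e_\xi v,e_\xi u)=\int b(\xi+\zeta)\hat v(\zeta)\overline{\hat u(\zeta)}\,d\zeta .
\]
If $u=\chi_R$ and $v=\chi_{R'}$, then this equals $\rho^db(\xi)$, because $R'$ contains every $y$ such that $x-y$ lies in the spectrum of $b$ for some $x\in R$. If $R$ is good, then passing to $u=\chi_{R\cap\La}$, $v=\chi_{R'\setminus\La}$ changes $\hat v\overline{\hat u}$ by at most $(1+3^{d/2})\delta^{1/2}\rho^d\le\rho^d/2$ in $L^1$. Thus
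\[
(H(b)e_\xi\chi_{R'},e_\xi\chi_R)=\rho^d(b-\mu*b)(\xi),\qquad\|\mu\|_1\le1/2 .
\]
Since $b$ is bounded, it is recovered from $b-\mu*b$ by a Neumann series, and $\|b\|_q\le2\|b-\mu*b\|_q$. By Lemma \ref{BL}(2),
\begin{equation}\label{good}
\rho^d\|b\|_q^q\le C\|\chi_RH(b)\chi_{R'}\|_{\GS_q}^q\quad\text{for every good }R .
\end{equation}

Now we count the good cubes. Let $E=\La\setminus(\La+z_0)$. The function $\gamma$ is subadditive and equals $|\La|$ for $|z|\ge D$. Therefore
\[
|E|=\gamma(z_0)\ge\frac{|\La||z_0|}{D+|z_0|}\ge c_1r .
\]
For any $R$ we have $|E\cap R|\le\min(|R\cap\La|,|R'\setminus\La|)$. So if $R$ is not good, then
\[
|E\cap R|\le\delta^{-1}\rho^{-d}\bigl(|R\cap\La||R\setminus\La|+|R'\cap\La||R'\setminus\La|\bigr).
\]
By Lemma \ref{geom}, the sum of the right-hand sides over all $R$ is at most
\[
C\rho^{-d}\int_{|z|\le3\sqrt d\,\rho}\gamma(z)dz\le C_1\varepsilon r ,
\]
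with $C_1$ independent of $\varepsilon$. Fix $\varepsilon\le c_1/(2C_1)$. Then there are at least $c_1r/(2\rho^d)$ good cubes. The cubes $R'$ split into $3^d$ disjoint families, so \eqref{good} and \eqref{pinch} imply \eqref{scale}.

Write $W$ as a finite sum of functions $W_i\in C_0^\infty(B(z_i,\varepsilon))$ with $1/2\le|z_i|\le2$. Let $\check b_{k,i}=W_i(2^{-k}z)\check g$. Only the values $2^k\le2L$ contribute to $\CE_q(g)$. By \eqref{scale} and Lemma \ref{schur}(2),
\[
\CE_q(g)\le C\sum_i\sum_{2^k\le2L}2^k\|b_{k,i}\|_q^q\le C\sum_{i,k}\|H(b_{k,i})\|_{\GS_q}^q\le C\|H(g)\|_{\GS_q}^q .
\]
Together with Lemma \ref{inverse} this proves \eqref{goal}.
\end{proof}

\section{Semi-classical estimates}\label{semi}

\subsection{Arbitrary bounded symbols}
Recall the definitions \eqref{B} and \eqref{P}.

\begin{thm}\label{main}
Let $\La\subset\R^d$, $d\ge1$, be a bounded measurable set of positive measure. Let $0<q<\infty$, and let $N>1/q$ be an integer.
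\begin{enumerate}
\item If $\CP_q(\La)<\infty$, then for all $a\in L^\infty(\R^d)$ and all $\alpha>0$,
\[
c\,\alpha^{d-1}\CB_{q,\alpha}(a)\le\|\chi_\La\op_\alpha(a)(I-\chi_\La)\|_{\GS_q}^q\le C\alpha^{d-1}\CB_{q,\alpha}(a),
\]
with constants depending only on $\La,q,N$.
\item If $q\le2$, then the lower bound holds without the condition $\CP_q(\La)<\infty$.
\item If $\CP_q(\La)=\infty$, then the upper bound fails, even for one fixed Schwartz symbol and $\alpha\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $a_\alpha=a(\cdot/\alpha)$. Then $H_\alpha(a)=H(a_\alpha)$ and $\CB(a_\alpha)=\alpha^{d-1}\CB_{q,\alpha}(a)$. So (1) and (2) follow from Theorems \ref{up} and \ref{low}.

For (3) take $\check a\in C_0^\infty$ equal to $1$ for $|z|\le3\sqrt d$. For $\alpha\ge1$ the integral in $\xi$ in \eqref{B} is at most $C\min(1,|h|^{Nq})$, so $\sup_{\alpha\ge1}\CB_{q,\alpha}(a)<\infty$. Put $r=1/\alpha$. The kernel of $\op_\alpha(a)$ equals $r^{-d}$ on each $3R\times3R$, $R\in\mathcal R_r$, and it vanishes for $|x-y|>Cr$. Split $\mathcal R_r$ into a bounded number of families, in each of which the cubes $3R$ are more than $Cr$ apart. The compression of $H_\alpha(a)$ to the union of the cubes $3R$ of one family is an orthogonal sum of operators of rank at most one, with norms $\vartheta(R)^{1/2}$. As $B(x,r)\subset3R$ for $x\in R$, we obtain
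\[
\frac1r\int\theta_\La(x,r)^{q/2}dx\le r^{d-1}\sum_R\vartheta(R)^{q/2}\le C\alpha^{1-d}\|H_\alpha(a)\|_{\GS_q}^q .
\]
Thus the upper bound would force $\CP_q(\La)<\infty$.
\end{proof}

\subsection{Discontinuous symbols}
No assumption is made on the set $\Om$ in the first part of the next corollary.

\begin{cor}\label{indicator}
Let $0<q\le2$, $|\La|>0$ and $\CP_q(\La)<\infty$. Then, uniformly in the measurable set $\Om\subset\R^d$ and in $\alpha>0$,
\begin{multline*}
\|\chi_\La P_{\Om,\alpha}(I-\chi_\La)\|_{\GS_q}^q\\
\asymp\alpha^{d-1}\int\frac{|\Om\triangle(\Om+h)|}{(|h|+\alpha^{-1})^{d+1}}dh+\alpha^d\int\theta_\Om(\xi,\alpha^{-1})^{q/2}d\xi .
\end{multline*}
If $|\Om|<\infty$, then the left-hand side is $O(\alpha^{d-1}\log\alpha)$ as $\alpha\to\infty$ if and only if $\Om$ has finite perimeter and $\int\theta_\Om(\xi,r)^{q/2}d\xi=O(r\log(1/r))$ as $r\to0$.
\end{cor}

\begin{proof}
By scaling it suffices to prove the equivalence for $\alpha=1$. Let $N$ be a power of $2$. Then $\Delta_h^N\chi_\Om\equiv\Delta_{Nh}\chi_\Om$ modulo $2$, so $|\Delta_h^N\chi_\Om|\ge|\Delta_{Nh}\chi_\Om|$. Also $\tn{\Delta_h^N\chi_\Om}\le C\tn{\Delta_h\chi_\Om}$. Hence
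\[
\CB(\chi_\Om)\asymp\iint\frac{m(\xi,h)^{q/2}\,d\xi\,dh}{(1+|h|)^{d+1}},\qquad m(\xi,h)=\int_{B(\xi,1)}|\Delta_h\chi_\Om| .
\]
Let $\kappa=|B(0,1)|$, so that $m\le\kappa$ and $\int m\,d\xi=\kappa|\Om\triangle(\Om+h)|$. Let $M_\xi$ be the smaller in measure of the sets $B(\xi,1)\cap\Om$ and $B(\xi,1)\setminus\Om$. Put $\mu(\xi)=|M_\xi|\asymp\theta_\Om(\xi,1)$.

If $M_\xi$ and $M_{\xi+h}$ both lie in $\Om$, or both in its complement, then $m\le\mu(\xi)+\mu(\xi+h)$. Otherwise $m+\mu(\xi)+\mu(\xi+h)\ge\kappa$. In either case
\[
m^{q/2}\le C\bigl(m+\mu(\xi)^{q/2}+\mu(\xi+h)^{q/2}\bigr),
\]
which gives the upper bound.

For the lower bound note first that $m^{q/2}\ge cm$. Next, the function
\[
v(h)=|\{\eta\in M_\xi:\eta+h\in B(\xi,1)\setminus M_\xi\}|
\]
satisfies $v\le\min(m,\mu(\xi))$ and $\int_{|h|<2}v\,dh\ge\kappa\mu(\xi)/2$. Therefore $\int_{|h|<2}m^{q/2}dh\ge c\mu(\xi)^{q/2}$. This proves the equivalence.

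If $\Om$ has finite measure and perimeter, then the integral in $h$ is $O(\log\alpha)$. Conversely, put
\[
A_j=2^{j(d+1)}\int_{2^{-j}<|h|<2^{1-j}}\|\Delta_h\chi_\Om\|_1dh .
\]
The integral in $h$ is at least $c\sum_{0\le j\le\log_2\alpha}A_j$, and $A_j$ is non-decreasing because $\|\Delta_{2h}\chi_\Om\|_1\le2\|\Delta_h\chi_\Om\|_1$. So the bound $O(\log\alpha)$ forces $\sup_jA_j<\infty$. Mollify $\chi_\Om$ at the scale $2^{-j}$ with a kernel supported in $\{1<|h|<2\}$. The resulting gradients have $L^1$-norms at most $CA_j$, so $\Om$ has finite perimeter.
\end{proof}

\subsection{Symbols depending on both variables}
For $s>0$ let $\mathcal C^s$ be the H\"older--Zygmund space with the norm $\|b\|_\infty+\sup_h|h|^{-s}\|\Delta_h^Nb\|_\infty$, where we take $N>\max(s,1/q)$.

\begin{cor}\label{xdep}
Let $0<q\le1$, and let $\La,\Om$ be bounded sets of positive measure with $\CP_q(\La),\CP_q(\Om)<\infty$. Let $a(x,\xi)$ be compactly supported, have $n=[d/q]+1$ continuous derivatives in $x$, and satisfy
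\[
\max_{|\beta|\le n}\sup_x\|\partial_x^\beta a(x,\cdot)\|_{\mathcal C^s}<\infty .
\]
Then, for $t=0,1$ and $\alpha\ge2$, the bound \eqref{one} holds if $s>1/q$, and \eqref{two} holds if $s\ge1/q$. If $\Om$ has an interior point, then for $t=0$ neither range of $s$ can be enlarged.
\end{cor}

\begin{proof}
Let $b\in\mathcal C^s$ have unit norm and be supported in a fixed ball. Then
\[
\CB_{q,\alpha}(b)\le C\int\frac{\min(1,|h|^{sq})}{(|h|+\alpha^{-1})^{d+1}}dh ,
\]
which is $O(1)$ if $sq>1$ and $O(\log\alpha)$ if $sq=1$. Since $[\chi_\La,\op_\alpha(b)]=H_\alpha(b)-H_\alpha(\bar b)^*$, Theorem \ref{main} bounds the $q$-th power of the quasi-norm of this commutator by $C\alpha^{d-1}$ and $C\alpha^{d-1}\log\alpha$ respectively.

A Fourier series in $x$ on a large cube gives $a=\sum_{k\in\Z^d}f_k(x)b_k(\xi)$. Here $|f_k|\le1$, the $b_k$ are supported in a fixed ball, and $\|b_k\|_{\mathcal C^s}\le C(1+|k|)^{-n}$. The operator $A=\op_{\alpha,t}(a)$ equals $\sum_kf_k\op_\alpha(b_k)$ if $t=0$, and $\sum_k\op_\alpha(b_k)f_k$ if $t=1$. As $nq>d$, it is bounded uniformly in $\alpha$. By \eqref{tri}, the commutator $[\chi_\La,A]$ obeys the bounds just found. This implies \eqref{one}, because $\chi_\La A(I-\chi_\La)=\chi_\La[\chi_\La,A]$. For \eqref{two} write
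\[
[\chi_\La,AP_{\Om,\alpha}]=[\chi_\La,A]P_{\Om,\alpha}+A[\chi_\La,P_{\Om,\alpha}],
\]
and estimate the last commutator by Corollary \ref{indicator} and Lemma \ref{geom}.

To prove sharpness take a non-zero smooth function $\psi$ with compact support in the interior of $\Om$, and let
\[
b(\xi)=\psi(\xi)\sum_{j\ge0}2^{-js}e^{i2^j\xi_1}\in\mathcal C^s .
\]
Put $a=\varphi(x)b(\xi)$, where $\varphi\in C_0^\infty$ equals $1$ on $\La$. For $t=0$ both operators in \eqref{one} and \eqref{two} equal $H_\alpha(b)$. For large $j$ the $j$-th term of $\check b$ dominates in $L^2$ on the ball of radius $2^{j-2}$ centred at $(-2^j,0,\dots,0)$. By Plancherel's theorem, the mean of $\|\Delta_h^Nb\|_2^2$ over $2^{-j}<|h|<2^{1-j}$ is therefore at least $c2^{-2js}$. Since $\|\Delta_h^Nb\|_\infty\le C|h|^s$, the mean of $\|\Delta_h^Nb\|_q^q$ is at least $c2^{-jsq}$. Now Theorem \ref{main} and H\"older's inequality give
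\[
\|H_\alpha(b)\|_{\GS_q}^q\ge c\,\alpha^{d-1}\sum_{j_0\le j\le\log_2\alpha}2^{j(1-sq)} .
\]
This contradicts \eqref{one} if $s\le1/q$, and \eqref{two} if $s<1/q$.
\end{proof}

\end{document}
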